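# Relic Gravity Waves and Dark Radiation from a High Energy Braneworld

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain analytical results for the five-dimensional propagation of inflationary gravity waves that re-enter the Hubble radius during the high energy regime of a Randall–Sundrum universe. For a general decelerating history, the late-time graviton energy per logarithmic wavenumber is bounded above and below by constant multiples of $\mathcal P\rho_*(a_*/a)^4$. Here $\mathcal P$ is the primordial tensor power and $\rho_*$ is the brane density at re-entry. The total includes dark radiation, and the constants do not depend on the bulk curvature. For a constant equation of state this gives the index $(3w-1)/(3w+2)$, previously known only from numerical fits to the zero mode. We also derive the high frequency form of the zero-mode spectrum. It is this power law multiplied by an interference factor, whose phases grow as $f^{1/3}$ and are found in closed form. The consequences for nucleosynthesis constraints on steep inflation are discussed.

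## I. INTRODUCTION

In the Randall–Sundrum model our universe is a brane in five-dimensional anti-de Sitter space of radius $\ell$ [1]. When $H\ell\gg1$ the expansion rate is proportional to the density itself [2]. The extra friction permits inflation on steep potentials [3], after which the inflaton enters a kinetic regime with $w\simeq1$.

Sahni, Sami and Souradeep [4] showed that this regime gives relic gravity waves a blue spectrum, $\Omega_{\rm g}\propto f$, and used nucleosynthesis to constrain reheating (see also [5]). They took the primordial amplitude from the five-dimensional theory [6], but evolved the waves with the four-dimensional equation. That equation fails for modes that re-enter at $H\ell\gtrsim1$. For steep potentials these modes carry most of the energy.

The five-dimensional problem has been treated analytically for de Sitter branes and sudden junctions [6,7], and at low energies [8]. At high energies it has been integrated numerically [9–11]. From simulations with constant $0\le w\le1$, Hiramatsu [12] and Kobayashi [13] inferred

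$$\Omega_{\rm g}\propto f^{(3w-1)/(3w+2)},\tag{1}$$

and both left its derivation open. Kobayashi and Tanaka [10] estimated the accompanying dark radiation numerically for $w=1/3$. They explained its smallness qualitatively by gravitons bouncing on the receding brane, a picture due to [14].

In this paper we turn that picture into a calculation. Our first result, Eq. (25), determines the total graviton energy up to constants, for a time-dependent equation of state and arbitrarily large $H\ell$. It establishes (1) for the total and as an upper bound for the observable waves. Our second result, Eq. (33), gives the asymptotic form of the observable spectrum, including an interference factor absent from (1). We do not evaluate the amplitudes in that factor.

## II. TENSOR MODES OF A DECELERATING BRANE

### A. The background

The perturbed bulk metric is

$$ds^2=\frac{\ell^2}{z^2}\left[-d\tau^2+dz^2+(\delta_{ij}+h_{ij})dx^idx^j\right],\qquad z>z_b=\frac{\ell}{a},\tag{2}$$

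with mirror symmetry across the brane. A prime denotes a derivative with respect to the conformal time $\eta$ of the brane, and $\mathcal H=aH$. The brane moves with rapidity $\theta$, where

$$\tau_b'=\cosh\theta,\quad z_b'=-\sinh\theta,\quad \sinh\theta=H\ell,\quad \cosh\theta=1+\rho/\lambda_b .\tag{3}$$

The tension is $\lambda_b=6M_P^2/\ell^2$, so $\rho=6M_P^2(H/\ell)\tanh(\theta/2)$.

As in [4,10], inflation is taken to be de Sitter, with $H=H_i$ until $a=a_e$. Afterwards $\epsilon=-d\ln H/d\ln a$ is assumed to obey

$$0\le\epsilon\le\epsilon_+,\qquad \epsilon\ge\epsilon_->1\ \ {\rm for}\ \ a\ge a_1 .\tag{4}$$

We also assume bounds on $a_1/a_e$, on the total variation of $\epsilon$, and on its first two derivatives with respect to $\ln a$. A fluid has $\epsilon=3(1+w)\cosh\theta/(1+\cosh\theta)$, so any constant $w>-1/3$ is allowed.

The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on these bounds, and never on $\ell$, $H_i$ or $k$. A star marks re-entry, $k=a_*H_*$. We work in linear theory without anisotropic stress.

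### B. Coordinates that follow the brane

Each Fourier amplitude satisfies [7]

$$h_{\tau\tau}-h_{zz}+\frac3z h_z+k^2h=0,\tag{5}$$

with vanishing normal derivative on the brane. Introduce the Fermi coordinates of the brane trajectory in the flat $(\tau,z)$ plane,

$$\tau=\tau_b(\eta)-y\sinh\theta,\qquad z=z_b(\eta)+y\cosh\theta,\qquad y\ge0 .\tag{6}$$

Then $-d\tau^2+dz^2=-N^2d\eta^2+dy^2$. Writing $W=(\ell/z)^3$, we have

$$N=1+\kappa y,\quad W=\frac{a^3}{(1+by)^3},\quad \kappa=-\theta'=\epsilon\mathcal H\tanh\theta,\quad b=\mathcal H\coth\theta .\tag{7}$$

Since $\kappa\ge0$, these coordinates have no caustics, unlike Gaussian normal coordinates. Equation (5) becomes

$$\left(\frac WN h'\right)'=\partial_y(WNh_y)-k^2WNh,\qquad h_y|_{y=0}=0 .\tag{8}$$

Let $\|h\|^2=\int (W/N)|h|^2dy$, and define the frequency operator $\Omega$ by $\|\Omega h\|^2=\int WN(|h_y|^2+k^2|h|^2)dy$. Because $N\ge1$, we have $\Omega\ge k$. The instantaneous energy and graviton number are

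$$\mathcal E=\tfrac12\left(\|h'\|^2+\|\Omega h\|^2\right),\qquad I=\tfrac12\left(\|\Omega^{1/2}h\|^2+\|\Omega^{-1/2}h'\|^2\right).\tag{9}$$

The Klein–Gordon product $(h,\tilde h)=i\int(W/N)(h^*\tilde h'-h'^*\tilde h)dy$ is conserved, and

$$\tfrac k2\|h\|^2\le I\le\mathcal E/k,\qquad |(h,\tilde h)|\le2\sqrt{I[h]\,I[\tilde h]} .\tag{10}$$

With $r=\kappa/b\le\epsilon$, differentiation of (7) gives

$$U\equiv\partial_\eta\ln W=\frac{3\mathcal HN}{1+by},\qquad \partial_\eta\ln N=\left[\frac{\epsilon'}{\epsilon}-(2\epsilon-1-r)\mathcal H\right]\frac{\kappa y}{N}.\tag{11}$$

Regard $\mathcal E$ as a quadratic form in $X=(h,p)$, where $p=Wh'/N$. Let $\mathcal E_1$ and $\mathcal E_2$ be the forms obtained by differentiating its coefficients once and twice. Along a solution, $\mathcal E'=\mathcal E_1$. For $a\ge a_1$, Eq. (11) implies $|\mathcal E_j|\le c_j\mathcal E$ with $c_1\lesssim\mathcal H$ and $c_2\lesssim\mathcal H^2$.

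### C. Conservation of graviton number

The brane can move ultrarelativistically and can mix transverse modes strongly. Nevertheless $I$ is an adiabatic invariant, because positive and negative frequencies are separated by $2k$. We show this by adapting the resolvent method of the adiabatic theorem [15]. It suffices to treat real $X$.

Write (8) as $X'=\mathcal AX$. The symplectic form $\omega$ satisfies $\omega(\tilde X,\mathcal AX)=-2\mathcal E(\tilde X,X)$. The generator $\mathcal A$ is skew-adjoint in the energy norm, with $|\mathcal A|=\Omega$. For real $\lambda$, the resolvent $R_\lambda=(\lambda-\mathcal A)^{-1}$ therefore obeys

$$\|R_\lambda\|\le\frac1k,\quad \|R_\lambda\mathcal A\|\le1,\quad \int\mathcal E(R_\lambda X)\,d\lambda=\pi I,\quad I=-\frac1{2\pi}\,{\rm P}\!\!\int\omega(X,R_\lambda X)\,d\lambda .$$

The flow with frozen coefficients conserves $I$, and $R_\lambda'=R_\lambda\mathcal A'R_\lambda$. Hence

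$$I'=-\frac1\pi\int\mathcal E_1(R_{-\lambda}X,R_\lambda X)\,d\lambda,\qquad |I'|\le c_1I .\tag{12}$$

Now define

$$D=-\frac1\pi\int\mathcal E_1(R_{-\lambda}^2X,R_\lambda X)\,d\lambda,\qquad |D|\le\frac{c_1I}{k}.\tag{13}$$

Since $\mathcal AR_\lambda=\lambda R_\lambda-1$ and $\int R_{-\lambda}^2d\lambda=0$, the part of $D'$ that comes from $X'=\mathcal AX$ is exactly $-I'$. The remaining terms differentiate $\mathcal E_1$ or one of the three resolvents. Using $R_\lambda'=R_\lambda\mathcal A(\mathcal A^{-1}\mathcal A')R_\lambda$ and $\|\mathcal A^{-1}\mathcal A'\|\le c_1$, we find

$$|(I+D)'|\le\frac{c_2+3c_1^2}{k}\,I .\tag{14}$$

By (4), $\int_\eta^\infty\mathcal H^2d\eta\le\mathcal H/(\epsilon_--1)$. Thus $I$ changes only by a factor $1+O(\mathcal H/k)$ after $\mathcal H/k$ has become small. By (12), it changes by a bounded factor from any time with $\mathcal H\lesssim k$.

This also controls approximate solutions. Suppose $\tilde h$ obeys the boundary condition, has $\|\tilde h\|^2\asymp1/k$, and satisfies (8), divided by $W/N$, up to a residual of norm $\varepsilon\,k\mathcal H\|\tilde h\|$. For $\mathcal H\lesssim k$, Duhamel's formula shows that the exact solution $h$ with the same initial or final data obeys

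$$I[h-\tilde h]^{1/2}\lesssim\int\varepsilon\,d\ln a .\tag{15}$$

## III. GRAVITY WAVE BACKGROUND

Let $\tau_0$ be the time at which the de Sitter trajectory would reach $z=0$. The inflationary zero mode of [6], continued to the whole bulk, is

$$h_{\rm in}=(1+ks)e^{-ks},\qquad s^2=z^2-(\tau-\tau_0-i0)^2,\qquad {\rm Re}\,s\ge0 .\tag{16}$$

It solves (5) everywhere, and it obeys the boundary condition during inflation. Its primordial power is $\mathcal P\asymp\ell H_i^3/M_P^2$ for $H_i\ell\ge1$ [6].

We follow the solution $h$ that equals $h_{\rm in}$ during inflation. Like [4,12], we omit the initial Kaluza–Klein vacuum fluctuations. Their relative contribution to the final zero mode was found to be of order $(k/a_eH_i)^3$ in [7,13].

At late times the zero mode appears as ordinary gravity waves, and the Kaluza–Klein modes appear as dark radiation [10,14]. Their combined density $\rho_{\rm tot}$ is given by the Killing energy:

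$$a^4\frac{d\rho_{\rm tot}}{d\ln k}=\frac{M_P^2}{2\ell}\,\mathcal P\,E(\infty),\qquad E=\frac12\int W\left(|h_\tau|^2+|h_z|^2+k^2|h|^2\right)dz .\tag{17}$$

### A. The total energy

Let $H_*\ell\ge1$ and $k\le\xi a_1H_1$, where $\xi$ is a small constant fixed below. We follow the mode through three regimes.

**1. Outside the Hubble radius.** Here $b\asymp\mathcal H\ge k$. On a slice of constant $\eta$ we have $s^2=(y+\sigma_1)(y+\sigma_2)$, where

$$\sigma_2'=1-\kappa\sigma_2,\qquad \sigma_1=\frac{1-e^{-2\theta}}{\mathcal H}-e^{-2\theta}\sigma_2,$$

and $\sigma_2=-1/\mathcal H$ during inflation. It follows that $|\sigma_{1,2}|\lesssim1/\mathcal H$. The difference $g=h-h_{\rm in}$ is driven only by the boundary data

$$g_y|_{y=0}=S=\tfrac12k^2(\sigma_1+\sigma_2)e^{-ks},\qquad |S|\lesssim k^2/\mathcal H .\tag{18}$$

Split $g$ into pieces $g_j$, each driven during one e-folding. While it is driven, $g_j$ is confined to $y\lesssim1/\mathcal H$, where $W/a^3$ and $N$ are of order one. Multiplying (8) by $g_j'$ gives $\mathcal E'\lesssim\mathcal H\mathcal E+a^3|S||g_j'(0)|$. Multiplying by $\partial_yg_j$ and integrating gives $\int a^3|g_j'(0)|^2d\eta\lesssim\sup\mathcal E$. Together these yield

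$$\mathcal E[g_j]\lesssim\int a^3|S|^2d\eta\lesssim k^4a_j^3/\mathcal H_j^3 .$$

The bounded interval $a_e<a<a_1$ is treated as a single piece.

Afterwards $g_j$ evolves freely. Since $U\ge0$, we have $\mathcal E'\le\mathcal E\sup_y\partial_\eta\ln(WN)$. With $v=by$, Eq. (11) gives

$$\partial_\eta\ln(WN)\le\left(\frac{\epsilon'}{\epsilon}\right)_++\mathcal H\left[3+\frac{3(r-1)v}{1+v}-\frac{(2\epsilon-1-r)\,rv}{1+rv}\right].\tag{19}$$

For $r\le1$ the bracket is at most 3. For $r\ge1$ we use $rv/(1+rv)\ge v/(1+v)$ and $r\le\epsilon$. In both cases the bracket is at most $2\epsilon+1$.

Now $(2\epsilon+1)\mathcal H=[\ln(a^3/\mathcal H^2)]'$, and $\epsilon$ has bounded variation. Hence $\mathcal E[g_j]\lesssim k^4a^3/(\mathcal H^2\mathcal H_j)$ at later times. The sum of $\mathcal H_j^{-1/2}$ is geometric and dominated by its last term, so

$$\mathcal E[g]\lesssim k^4a^3/\mathcal H^3 .\tag{20}$$

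Evaluate this when $k/\mathcal H=\xi$. Then $|h_{\rm in}|\ge1/2$ for $y\le1/\mathcal H$, so $\|h_{\rm in}\|^2\gtrsim a^3/\mathcal H$. By (20), $\|g\|^2\lesssim\xi^2a^3/\mathcal H$. Fix $\xi$ so that $\|g\|\le\|h_{\rm in}\|/2$. Equation (10) then gives $I\gtrsim a_*^3$.

At re-entry, (16) and (20) give $\mathcal E[h]\lesssim ka_*^3$. By Sec. II C,

$$I[h]\asymp a_*^3\quad\text{at all later times.}\tag{21}$$

**2. Inside the Hubble radius, with $k/a\gtrsim1/\ell$.** We next show that the energy per graviton stays of order $k$. The real and imaginary parts of $h$ may be treated separately. If $e$ is the integrand of $\mathcal E$, Eq. (8) implies

$$\left(\mathcal E+\frac12\int Uph\,dy\right)'=\int\left[e\,\partial_\eta\ln N+\frac12U'ph-\frac12WNU_yhh_y\right]dy .\tag{22}$$

The added term on the left is $O(\mathcal H\mathcal E/k)$. By (11), $|U'|\lesssim\mathcal H^2$, $|U_y|\lesssim\mathcal Hb$ and $\partial_\eta\ln N\le(\epsilon'/\epsilon)_+$. The right side is therefore at most $[(\epsilon'/\epsilon)_++O(\mathcal Hb/k)]\,\mathcal E$.

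Since $b\le\mathcal H+a/\ell$, this rate has a bounded integral up to $a=k\ell$. The first few e-foldings, before $\mathcal H/k$ is small, are covered by $|\mathcal E'|\le c_1\mathcal E$. So $\mathcal E\lesssim ka_*^3$ at the first time when $a\ge k\ell$ and $\mathcal H/k$ is small.

At that time $H\ell\le1$. Evaluating the Killing energy on the Fermi slice gives $E\le e^\theta\mathcal E\lesssim ka_*^3$.

**3. Low energies, with $k/a\le1/\ell$.** Return to slices of constant $\tau$, and let $h_b$ be the value of $h$ on the brane. Define

$$V=\int W dz=\tfrac12a^2\ell,\qquad \bar h=\frac1V\int Wh\,dz,\qquad J=\int Wh_\tau\,dz,\qquad \delta=h_b-\bar h .$$

Equation (5) and its boundary condition give the exact relations

$$E'=\mathcal HV(k^2h_b^2-h_b'^2),\qquad J'=-k^2V\bar h\cosh\theta,\qquad \bar h'=\frac JV\cosh\theta+2\mathcal H\delta .\tag{23}$$

We also have $\delta=-\int(z_b/z)^2h_z\,dz$. Split the integrand with the factors $e^{-k(z-z_b)}$ and $1-e^{-k(z-z_b)}$, and integrate the second part by parts. The Cauchy–Schwarz inequality then gives

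$$k^2V\delta^2\lesssim(kz_b)^2\ln(2/kz_b)\,E\lesssim kz_bE .$$

Using $2Jh_b'\le Vh_b'^2+J^2/V$ and $\cosh\theta\ge1$, Eq. (23) yields

$$\left[E+\mathcal HJ(2h_b-\bar h)\right]'\le\mathcal Hk^2V\delta^2\cosh\theta+O(\mathcal H^2E/k)\lesssim\left(\mathcal Hkz_b+\frac{\mathcal H^2}{k}\right)E .\tag{24}$$

The added term is $O(\mathcal HE/k)$, and the rate on the right has a bounded integral. Hence $E$ has a limit, and $E(\infty)\lesssim ka_*^3$.

For the lower bound, fix $k$ and let $\eta\to\infty$. Causality and (16) confine $h$ to $y=O(\eta)$, up to exponentially small tails. Since $\kappa\eta\to0$ and $\theta\to0$, we have $\mathcal E/E\to1$. Equations (10) and (21) give $E(\infty)\gtrsim ka_*^3$.

Finally, $ka_*^3=H_*a_*^4$ and $\rho_*\asymp M_P^2H_*/\ell$. Substitution in (17) gives our first result. *Under the assumptions of Sec. II A, every mode with $H_*\ell\ge1$ and $k\le\xi a_1H_1$ satisfies, at late times,*

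$$\boxed{\;C_-\,\mathcal P\rho_*a_*^4\ \le\ a^4\frac{d\rho_{\rm tot}}{d\ln k}\ \le\ C_+\,\mathcal P\rho_*a_*^4\;}\tag{25}$$

*The positive constants $\xi$ and $C_\pm$ depend only on the bounds assumed there.*

For constant $w$ we have $\rho_*a_*^4\propto a_*^{1-3w}$ and $k\asymp a_*\rho_*/(\lambda_b\ell)\propto a_*^{-2-3w}$. Equation (25) then has exactly the index in (1). Four-dimensional propagation on the same background would give $M_P^2H_*^2$ in place of $\rho_*$, which is larger by a factor of order $H_*\ell$.

### B. The zero mode

We now find the density $\rho_{\rm g}$ that ends in the observable zero mode. Let $w>-1/3$ be constant for $a\ge a_1$, and put $q=3(1+w)$. We take the limit $H_*\ell\to\infty$, $k/a_1H_1\to0$. The evolution is governed by

$$\chi=\frac{b^2}{k\mathcal H}=\frac{\mathcal H}{k}+\frac{a}{k\ell^2H}.\tag{26}$$

This parameter is of order one at re-entry and falls to a small minimum near $H\ell=1$. It then grows through unity again, deep in the low energy regime.

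**1. Bound states, $\chi\ll1$.** The term $k^2N^2$ in (8) confines gravitons to a layer of width $d=(2k^2\kappa)^{-1/3}$. The states in this layer are the Airy modes familiar from whispering galleries [16].

Let $\phi_n(u)\propto{\rm Ai}(u-\mu_n)$ be normalized on $u>0$, with ${\rm Ai}'(-\mu_n)=0$. The first two zeros are $\mu_1=1.019$ and $\mu_2=3.248$. Using the standard transformation for an expanding well [17], define

$$h_n=\frac{\phi_n(y/d)}{\sqrt{2ka^3d}}\exp\left[-ik\eta-i\mu_n\Theta(\eta)+\frac{ikd'y^2}{2d}\right],\qquad \Theta(\eta)=\int_0^\eta\frac{d\tilde\eta}{2kd^2}.\tag{27}$$

The integral is taken on the constant-$w$ solution, from its initial singularity.

These functions obey the boundary condition exactly. The profile $\psi=a^{3/2}e^{ik\eta}h_n$ satisfies

$$2ik\psi'=-\psi_{yy}+2k^2\kappa y\,\psi-k^2(d''/d)\,y^2\psi .$$

On substitution in (8), the uncancelled terms have sizes $k^2\mathcal H^2d^2$, $b/d$, $k\mathcal Hbd$, $\mathcal H/kd^2$ and $\mathcal H^2$, relative to $h_n$. Since $(bd)^3=\chi^2/2\epsilon$, for each fixed $n$ we obtain

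$$\varepsilon\lesssim\chi^{1/3}.\tag{28}$$

Each term of (26) is bounded by a geometric progression in $\ln a$. Hence the error (15) between two times is $O(\chi^{1/3})$, evaluated at the endpoints. The $h_n$ are asymptotically orthonormal, and their amplitudes are conserved through the transition at $H\ell\sim1$.

**2. Re-entry.** In units $k=a_*=1$, the coefficients of (8) converge on any bounded range of $\ln a$ to those with $b=\mathcal H\propto a^{1-q}$ and $\kappa=q\mathcal H$. Also $\sigma_1\to1/\mathcal H$ and $\sigma_2\to1/[(2q-1)\mathcal H]$. The geometric sum leading to (20) shows that early sources are uniformly negligible.

Thus $h$ converges to a real solution of a problem that depends only on $w$. By (28), its projections on the $h_n$ have late-time limits $A_n(w)$. Throughout the regime $\chi\ll1$, therefore,

$$(h_n,h)=a_*^{3/2}\,[A_n+o(1)].\tag{29}$$

Equations (10) and (21) give $\sum|A_n|^2<\infty$.

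**3. Capture by the zero mode.** For $\chi\gg1$ at low energies, put $t=y\sqrt{k\mathcal H}$ and consider

$$\tilde Z=\sqrt{\frac{b}{ka^3}}\;e^{-ik\eta}\,G(t),\tag{30}$$

where $G$ is smooth and compactly supported, with $G=1-it^2/2+O(t^4)$. With $\zeta=1+by$, the leading residual is proportional to

$$k\mathcal H\left[-G_{tt}+3(1-\zeta^{-1})\,G_t/t+i(2-3\zeta^{-1})\,G+O(t^2)\right].$$

The terms independent of $t$ cancel, leaving $O(k\mathcal Ht^2)$. Integration with the weight $W$ gives $\varepsilon\lesssim\chi^{-1/2}+\mathcal H/k$, which is integrable. So $\tilde Z$ determines an exact solution $Z$ that tends to the normalized Randall–Sundrum zero mode.

As in [7,10], the final zero-mode amplitude is the conserved product $(Z,h)$. Because $h$ is real in our limit, the zero-mode part of $E(\infty)$ is $k|(Z,h)|^2$.

To continue $Z$ back through $\chi\sim1$, note that there $b\propto\eta^\gamma$, with $\gamma=2/(1+3w)$. Choose $\eta_c$ so that $b_c^2\eta_c=2k$, and set $T=\eta/\eta_c$ and $Y=b_cy$. From now on $d$ is measured in units of $1/b_c$. Substituting $h=e^{-ik\eta}(b_c/2kW)^{1/2}\Psi$ in (8) gives

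$$i\partial_T\Psi=\left(K_{T^\gamma}+\frac{Y}{d^3}\right)\Psi,\qquad d^3=\frac{2T^{\gamma+2}}{\gamma(\gamma+1)},\qquad K_\beta=-\partial_Y^2+\frac{15\beta^2}{4(1+\beta Y)^2}.\tag{31}$$

The operator $K_\beta\ge0$ carries the boundary condition $\Psi_Y=-\tfrac32\beta\Psi$.

The discarded terms have relative order $\mathcal H/k$, and the background corrections also vanish in our limit. By (15), Eq. (31) thus becomes exact on any fixed interval of $T$. To apply (15), one approximates $\Psi$ by smooth, rapidly decreasing functions of $by$ that obey the boundary condition.

Equation (31) depends only on $w$. Let $\Psi_Z$ be its solution that matches (30) as $T\to\infty$. Let $\Psi_n$ be the solutions that match $e^{i\mu_n\Theta(\infty)}h_n$ as $T\to0$. Define $B_n(w)=\langle\Psi_Z,\Psi_n\rangle$.

We must check that the $\Psi_n$ are complete, so that no probability escapes to $n=\infty$ as $T\to0$. For finite-energy data, which are dense, the energy identity for (31) gives $\langle K+Y/d^3\rangle\lesssim d^{-3}$ when $T\le1$. Put $u=Y/d$ and $\Psi=d^{-1/2}e^{i\,d\,d_Tu^2/4}\Phi(u)$. Then

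$$id^2\partial_T\Phi=\left(L+\tfrac14d^3d_{TT}\,u^2\right)\Phi,\qquad L=K_\beta+u,\qquad \beta=d\,T^\gamma .$$

Let $Q=T/d^2$, which diverges as $T\to0$. Then $d\,d_T=O(Q^{-1})$, both $\beta$ and $d^3d_{TT}$ are $O(Q^{-2})$, and $dT/d^2\asymp|dQ|$.

For $M\ge1$, consider $m=\langle\Phi,L(L+M)^{-1}\Phi\rangle$. We have $[L,u^2]=-2-4u\partial_u$, together with $\|u(L+M)^{-1}\|\lesssim1$ and $\|\partial_u(L+M)^{-1}\|\lesssim M^{-1/2}$. The commutator of $u^2$ with $L(L+M)^{-1}$ therefore has norm $O(M^{1/2})$. The $\beta$-derivative of $L(L+M)^{-1}$ is bounded.

Apply the energy bound at a small time $T_1$. Then use the commutator bound, both for the quadratic phase and for the evolution to $T<T_1$. The result is

$$m(T)\lesssim\frac1{Md_1}+\frac{M^{1/2}}{Q_1}+\frac1{Q_1^2}.\tag{32}$$

Since $d_1Q_1^2\asymp T_1^{-\gamma}$, the choice $M=Q_1d_1^{-1/2}$ makes this arbitrarily small. As $\beta\to0$, $L$ tends to the Airy operator, whose spectrum is discrete. The state therefore stays within finitely many $\phi_n$, up to an arbitrarily small remainder. This proves completeness, and hence $\sum|B_n|^2=1$.

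We can now evaluate $(Z,h)$ at a small fixed $T$. There $Z$ is close, in the norm $I^{1/2}$, to a finite partial sum of $\sum B_n^*e^{i\mu_n\Theta(\infty)}h_n$. Equations (10) and (21) bound the contribution of the remainder, and (29) evaluates the finite sum. We take the high frequency limit first, then let $T\to0$, and then remove the truncation.

Using $\rho_*\to6M_P^2H_*/\ell$, we obtain our second result. *In the limit $H_*\ell\to\infty$, $k/a_1H_1\to0$ at constant $w>-1/3$,*

$$\boxed{\;a^4\frac{d\rho_{\rm g}}{d\ln k}=\frac{\mathcal P\rho_*a_*^4}{12}\left[\,\Big|\sum_{n\ge1}A_nB_n\,e^{-i\mu_n\Theta_f}\Big|^2+o(1)\right]\;}\tag{33}$$

*Here $\Theta_f=\Theta(\infty)$, the coefficients depend only on $w$, and the series converges absolutely.*

The phase can be integrated exactly. With $x=\rho/\lambda_b$ one has $\kappa=qax/\ell$ and $d\eta=-\ell\,dx/[qax\sqrt{x(2+x)}]$. The integral $\Theta_f=\int(k\kappa^2/2)^{1/3}d\eta$ is then a beta function:

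$$\Theta_f=\frac{(2+2\sqrt2)^{1/(3q)}}{(4q)^{1/3}}\,\frac{\Gamma(\nu)\,\Gamma(\frac12-\nu)}{\sqrt\pi}\left(\frac f{f_c}\right)^{1/3},\qquad \nu=\frac16+\frac1{3q}.\tag{34}$$

Here $f_c$ is the present frequency of the mode that re-enters at $H\ell=1$. The coefficient of $(f/f_c)^{1/3}$ is $2.84$ for $w=1$ and $3.36$ for $w=1/3$. The beat between the two lowest states accordingly has period $0.99$ and $0.84$, respectively, in the variable $(f/f_c)^{1/3}$.

Averaging the bracket in (33) over $\Theta_f$ gives $\sum|A_nB_n|^2$, which multiplies the power law (1). A change in $w$ after capture does not affect the result, since the estimate for (30) uses only the assumptions of Sec. II A.

### C. The kinetic regime and nucleosynthesis

For a potential $V\propto e^{\tilde\alpha\phi/M_P}$, Ref. [4] found $V_{\rm end}=2\tilde\alpha^2\lambda_b$, and $H_{\rm kin}\simeq0.085H_{\rm end}$ at large $\tilde\alpha$. Thus $H_{\rm kin}\ell\simeq0.17\tilde\alpha^2$, and the kinetic regime of a steep model begins at high energy.

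Take $a_1=a_{\rm kin}$. By (25), the total spectrum rises as $f^{2/5}$ above $f_c$, rather than as $f$. This band spans a frequency ratio of order $(H_{\rm kin}\ell)^{5/6}$, and the observable spectrum is bounded by the same power law.

The integral over the band is dominated by its upper end. If radiation takes over at a density $\rho_{\rm rh}\ll\lambda_b$, the band contributes

$$\frac{\rho_{\rm tot}}{\rho_{\rm rad}}\asymp\mathcal P\left(\frac{\rho_{\rm kin}}{\rho_{\rm rh}}\right)^{1/3}\asymp\frac{\mathcal P}{(H_{\rm kin}\ell)^{1/3}}\left(\frac{H_{\rm kin}}{H_{\rm rh}}\right)^{2/3}.\tag{35}$$

The corresponding expression in [4] lacks the factor $(H_{\rm kin}\ell)^{-1/3}$. Nucleosynthesis therefore requires $T_{\rm rh}\gtrsim\mathcal P^{3/4}\rho_{\rm kin}^{1/4}$. With the normalization of [4], this threshold scales as $\tilde\alpha^{-1}$ instead of $\tilde\alpha^{-1/2}$.

Leakage into the bulk does not, however, remove the objection to purely gravitational reheating. Since $\mathcal P\rho_*\asymp H_i^3H_*$, the lower bound in (25) gives $\rho_{\rm tot}\gtrsim H_i^4(a_e/a)^4$. The same scaling was found for a sudden junction to a static brane [7,10].

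Radiation created gravitationally in $g_p$ species has density of order $0.01\,g_pH_i^4(a_e/a)^4$ [4,18]. Hence $\rho_{\rm tot}/\rho_{\rm rad}\gtrsim1/g_p$, with a constant that does not decrease as $H_i\ell$ grows.

## IV. DISCUSSION/CONCLUSIONS

A gravity wave that re-enters at high energy occupies a layer of thickness $H_*^{-1}$ instead of $\ell$. The number of gravitons in that layer is subsequently conserved, and their final energy is of order $k$ each. This is the origin of (25). It shows that the flat spectrum found numerically for $w=1/3$ [9–11] reflects the constancy of $\rho a^4$.

The observable part of the energy is fixed in two separate stages. Bound states are populated at re-entry and are projected onto the zero mode much later, when $k\ell^2H/a\sim1$. Their relative phases accumulate in between and produce the interference factor in (33).

Some questions remain open. We have not evaluated $C_\pm$, so we determine the scaling of the nucleosynthesis bounds but not their numerical coefficients. Modes with $k\sim a_eH_i$ depend on how inflation ends and lie outside (25). We have also not evaluated $A_n$ and $B_n$, or proved that $\sum|A_nB_n|^2\ne0$. For the zero mode alone, therefore, (1) is established as an upper bound and, through (33), as the mean behaviour unless every product $A_nB_n$ vanishes. The simulations of [12,13] indicate that these products do not all vanish. Their values, which set the depth of the modulation, follow from two problems whose only parameter is $w$.

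To summarize, the total relic graviton spectrum obeys the two-sided law (25) for a general decelerating history. The observable spectrum has the asymptotic form (33), with the phases (34).
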